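\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Projective modules on log smooth local rings.\\
--- Quillen's local parameter conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quillen's local parameter conjecture says that finitely generated projective modules over $R[1/t]$ are free if $t$ is a regular parameter of a regular local ring $R$. We prove it for a class of ramified rings of arbitrary dimension and residue characteristic. These are the henselian local rings of regular log smooth schemes over a discrete valuation ring, where $t$ defines a reduced component of the special fiber or a divisor transversal to the special fiber.
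\end{abstract}

{\bf Contents}

\medskip

\S\ref{s1}. Preliminaries.

\S\ref{s2}. Lifting of matrices.

\S\ref{s3}. Polynomial extensions.

\S\ref{s4}. Unimodular rows.

\S\ref{s5}. Inverting a parameter.

\section*{Introduction.}

Let $(R,\fm)$ be a regular local ring and let $t\in\fm\smallsetminus\fm^2$. Quillen \cite{Q} asked whether every finitely generated projective $R[1/t]$-module is free. We prove the following.

\begin{thmA}
Let $O$ be a discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field and prime element $\varpi$. Let $O\to R$ be a local homomorphism to an excellent henselian regular local ring. Assume that, for a regular system of parameters $t_1,\dots,t_d$ of $R$,
$$\varpi=\varepsilon\, t_1^{a_1}\cdots t_d^{a_d}\qquad(\varepsilon\in R^\times,\ a_i\ge0),$$
where some $a_i$ is prime to $p$ and $a_1\le1$. Then every finitely generated projective $R[1/t_1]$-module is free.
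\end{thmA}

The condition that some $a_i$ is prime to $p$ is the one in the criterion for log smoothness, \cite{K} (3.5). It is automatic if $a_1=1$. In the semistable case, for example for $R=\mathbb Z_p[[t_1,\dots,t_d]]/(t_1\cdots t_r-p)$, the theorem applies to each of $t_1,\dots,t_d$.

Quillen's question has an affirmative answer in dimension $3$ by Gabber \cite{Ga} and in dimension $4$ by Y.\ Li \cite{Li}. In arbitrary dimension, it was answered by Bhatwadekar--Rao \cite{BRa} and Popescu \cite{P} when $R$ contains a field or $p\notin\fm^2+tR$. \v Cesnavi\v cius \cite{C} and F.\ Liu \cite{Liu} prove versions for torsors over rings which are geometrically regular over a field or a Dedekind ring. A ring in the theorem with two non-zero exponents is geometrically regular over no such base. To our knowledge, the theorem is new for these rings in every dimension $\ge5$. We do not prove the whole conjecture. In particular, the proof needs both the henselian hypothesis and the inequality $a_1\le1$.

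Our method is to regard $R$ as a completed chart of a blow-up of a ring with a simpler monomial. A unimodular row over $R[1/t_1]$ extends to the opposite chart (\S\ref{s4}), where it can be contracted by a grading (\S\ref{s5}). To use this contraction we need homotopy invariance over $R[1/t_1]$, which we obtain by blowing down repeatedly (\S\ref{s2}, \S\ref{s3}).

Several steps adapt known ideas. The proof of \ref{lindel} is Lindel's method \cite{Lin}. The blowing down in \ref{euclid} is modeled on Horrocks' theorem and on Gubeladze's pyramidal descent \cite{Gu}. The case $h=s=0$ of \ref{rows} reflects the relation between Quillen's question and the Bass--Quillen conjecture studied in \cite{Q} and \cite{BRa}. Contraction by a grading is the homotopy trick of Swan and Weibel.

\section{Preliminaries.}\label{s1}

We fix terminology, state the known results to be used, and prove two standard lemmas.

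\begin{para}
Rings are commutative, and projective modules are finitely generated. The letter $u$ stands for a finite family of variables.

A projective $A[u]$-module $P$ is {\it pointed} if a basis of $P/uP$ is given. For an $A$-algebra $B$, a basis of $P\otimes_AB$ over $B[u]$ is {\it normalized} if it reduces modulo $u$ to the given one. Any basis can be normalized by a matrix with entries in $B$.

We say that $A$ {\it has property} (E) if, for any number of variables, every projective $A[u]$-module is extended from $A$. Pointed $A[u]$-modules are then free.
\end{para}

\begin{para}\label{patch}
{\it Patching}.

(1) Let $A\to A'$ be flat, and let $g\in A$ satisfy $A/gA\cong A'/gA'$. Then the category of projective $A$-modules is equivalent to that of triples formed by a projective $A'$-module, a projective $A[1/g]$-module, and an isomorphism between them over $A'[1/g]$. This follows from \cite{St} Tag 05ES and the faithful flatness of $A\to A'\times A[1/g]$.

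(2) (\cite{M} \S2.) Let $A=A_1\times_{\bar A}A_2$ with $A_i\to\bar A$ surjective. Gluing $A_1^n$ and $A_2^n$ by $\gamma\in GL_n(\bar A)$ gives a projective $A$-module, and every projective module which is free of rank $n$ over both $A_i$ arises in this way. The glued module is free if and only if $\gamma$ is the product of the images of an element of $GL_n(A_1)$ and an element of $GL_n(A_2)$.
\end{para}

\begin{para}\label{E}
{\it Polynomial rings}. For (1)--(4), see also \cite{La} Chapter V.

(1) (Quillen \cite{Q}.) If all local rings of $A$ have (E), so does $A$.

(2) Property (E) passes to localizations (Roitman \cite{R}). It clearly passes to polynomial extensions and to filtered inductive limits.

(3) (Horrocks, Murthy, Quillen, Suslin.) Regular rings of dimension $\le2$ have (E).

(4) (Horrocks, Quillen, Suslin.) For any ring $A$, a projective $A[z]$-module which is free after inverting a monic polynomial is free.

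(5) (Bhatwadekar--Roy \cite{BRo}.) If $A$ is Noetherian, a projective $A[u]$-module of rank $>\dim A$ has a free direct summand of rank one.
\end{para}

\begin{para}\label{PG}
{\it Smooth algebras}. A homomorphism of Noetherian rings is {\it regular} if it is flat with geometrically regular fibers.

(1) (Popescu, \cite{St} Tag 07GC.) If $\Lambda\to A$ is regular, $A$ is a filtered inductive limit of smooth $\Lambda$-algebras.

(2) (Gabber's presentation lemma, \cite{CHK}, \cite{HK}.) Let $X$ be smooth and irreducible of dimension $e$ over a field, let $Z\subsetneq X$ be a closed subvariety, and let $x\in Z$. Then some open neighborhood $U$ of $x$ has an \'etale morphism to $\mathbb A^e$ whose restriction to $Z\cap U$ is an immersion.
\end{para}

\begin{lem}\label{descent}
In the situation of \ref{patch} $(1)$, assume that $A'$ is local and that $A'[1/g]$ has {\rm (E)}. Then every projective $A'[u]$-module $P'$ is the base change of a pointed $A[u]$-module $P$ such that $P[1/g]$ is free.
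\end{lem}

\begin{proof}
Choose a basis of $P'/uP'$. By (E), $P'[1/g]$ has a normalized basis. Use it to glue $P'$ to a free $A[1/g][u]$-module, and let $P$ be the result. Modulo $u$, the gluing triple is that of a free module. Hence $P/uP$ is free.
\end{proof}

\begin{lem}\label{down}
Let $A$ be Noetherian, and let $f\colon Y\to\Spec(A)$ be the blow-up along a regular sequence of length two. A vector bundle $\cF$ on $Y$ which is trivial on the exceptional divisor $D$ is the pullback of the projective $A$-module $\Gamma(Y,\cF)$.
\end{lem}

\begin{proof}
Since $f_*\cO_Y=\cO$, it suffices to see that $\cF$ is trivial when $A$ is local and the center is non-empty. Let $I$ be the ideal of $D$. Then $D$ is a projective line over the center, and $I^j\cF/I^{j+1}\cF$ is a sum of copies of $\cO_D(j)$. The theorem on formal functions gives $H^1(Y,I\cF)=0$. So a basis of $\cF|_D$ lifts to global sections. They form a basis of $\cF$, because $D$ contains all closed points of $Y$.
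\end{proof}

\section{Lifting of matrices.}\label{s2}

From now on, $V$ is a complete discrete valuation ring of mixed characteristic, with prime element $\pi$ and arbitrary residue field $\kappa$. The next proposition makes up for the absence of a ring section of $T\to T/\pi T$.

\begin{prop}\label{lift}
Let $V\to T$ be a regular homomorphism. Every $\gamma\in GL_n((T/\pi T)[u])$ with $\gamma\equiv1\bmod u$ lifts to some $\tilde\gamma\in GL_n(T[u])$ with $\tilde\gamma\equiv1\bmod u$.
\end{prop}

It is a consequence of the following lemma, in which $V'=V\times_\kappa V$.

\begin{lem}\label{lindel}
Let $\Lambda$ be either a regular ring of dimension $\le2$ or the ring $V'$. If $\Lambda\to A$ is regular, $A$ has {\rm (E)}. In particular, a regular ring containing a field has {\rm (E)}.
\end{lem}

\begin{proof}
By \ref{PG} (1), we may take $A$ smooth over $\Lambda$. By \ref{E} (1), it suffices to treat the local rings $A_\fq$. We use induction on $\dim A_\fq$.

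Suppose that $\fq$ is a generic point of its fiber over $\Lambda$. Then either $A_\fq$ is regular of dimension $\le2$, and \ref{E} (3) applies, or $A_\fq=W_1\times_FW_2$ for discrete valuation rings $W_i$ with common residue field $F$. In the second case, by \ref{E} (5), a non-zero projective $A_\fq[u]$-module is the sum of a free module and an invertible one. The invertible one is free by \ref{patch} (2), since $W_i[u]$ is factorial and $F[u]^\times=F^\times$. This also shows that $\Lambda$ has (E).

Suppose that $\fq$ is not a generic point of its fiber. Apply \ref{PG} (2) to the closure of $\fq$ in its component of the fiber, and lift the coordinate functions to $A_\fq$. We get a local ring $A_0$ of a polynomial ring over $\Lambda$ and an essentially \'etale local homomorphism $A_0\to A_\fq$ with trivial residue extension. By the local structure of \'etale morphisms,
$$A_\fq=(A_0[w]/(\phi))_{(\fm_{A_0},w)},\qquad g:=\phi(0)\in\fm_{A_0},\quad \phi'(0)\in A_0^\times.$$
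Hence $A_0/gA_0\cong A_\fq/gA_\fq$. The ring $A_0$ has (E) by \ref{E} (2), and $A_\fq[1/g]$ has (E) by induction and \ref{E} (1). By \ref{descent}, projective $A_\fq[u]$-modules are free.

For the last assertion, take the prime field as $\Lambda$.
\end{proof}

\noindent{\it Proof of \ref{lift}.}
The ring $T'=T\times_{T/\pi T}T=T\otimes_VV'$ has (E) by \ref{lindel}. The $T'[u]$-module obtained by gluing with $\gamma$ is free modulo $u$, and hence is free. By \ref{patch} (2), $\gamma$ has a lifting $\delta\in GL_n(T[u])$. Take $\tilde\gamma=\delta\cdot\delta(0)^{-1}$. \qed

\section{Polynomial extensions.}\label{s3}

For a non-zero $a=(a_1,\dots,a_d)\in\mathbb N^d$, put
$$R_a=V[[t_1,\dots,t_d]]/(t_1^{a_1}\cdots t_d^{a_d}-\pi).$$
This is a regular local ring with parameters $t_1,\dots,t_d$. Let $r(a)$ be the number of non-zero $a_i$. We need the following auxiliary result.

\begin{prop}\label{BQ}
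The ring $R_a$ has {\rm (E)}.
\end{prop}

The main point is the next lemma, whose proof follows the Euclidean algorithm.

\begin{lem}\label{euclid}
Let $A$ be a regular local ring with {\rm (E)}, let $s$ be a regular parameter of $A$, and let $C=A/sA$. Assume that there are a regular homomorphism $V\to T$ and a homomorphism $T\to A$ which induces $T/\pi T\cong C$. For coprime integers $\alpha,\beta\ge0$, put
$$\Sigma=\Sigma_{\alpha,\beta}=A[x,y]/(x^\alpha y^\beta-s).$$
Let $g=x^i+y^j$ with $i,j\ge1$. If $P$ is a pointed $\Sigma[u]$-module such that $P[1/(xg)]$ and $P[1/(yg)]$ are free, then $P$ is free.
\end{lem}

\begin{proof}
We use induction on $\alpha+\beta$. If $\alpha+\beta=1$, then $\Sigma$ is a polynomial ring over $A$ and $P$ is free by (E). Otherwise, by symmetry, let $\alpha\ge\beta\ge1$. Put
$$\Sigma'=A[x,y']/(x^{\alpha-\beta}y'^\beta-s)\cong\Sigma_{\alpha-\beta,\beta}.$$
The sequence $y',x$ is regular in $\Sigma'$, with quotient $C$. Let $Y$ be the blow-up of $\Spec(\Sigma')$ along it, and let $D\cong\mathbb P^1_C$ be the exceptional divisor. The two charts of $Y$ have the rings
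$$\Sigma'[y]/(xy-y')=\Sigma,\qquad \Sigma'':=\Sigma'[w]/(y'w-x),$$
and $w=y^{-1}$ on their intersection. The divisor $D$ is given by $x=0$ in the first chart and by $y'=0$ in the second.

We have $g=y^jh$ on the intersection, where $h=1+y'^iw^{i+j}\in\Sigma''$. Let $U=\Spec(\Sigma''[1/h])$. Since $h\equiv1$ modulo $w$ and modulo $y'$,
$$Y=\Spec(\Sigma)\cup U,\qquad \Spec(\Sigma)\cap U=\Spec(\Sigma[1/(yg)]),\qquad U\cap D=\Spec(C[w]).$$

{\bf Claim.} There is a normalized basis $e$ of $P[1/(yg)]$ whose reduction modulo $x$ comes from a basis of $P/xP$.

{\it Proof} of Claim. Take any normalized basis $e$. The ring $\Sigma/x\Sigma=C[y]$ is regular and contains a field. So $P/xP$ has a normalized basis $e'$ by \ref{lindel}. Over $(\Sigma[1/(yg)]/(x))[u]=C[y^{\pm1}][u]$, the bases $e$ and $e'$ differ by a matrix $\gamma\equiv1\bmod u$. Apply \ref{lift} to $T[y^{\pm1}]$, and change $e$ by the image of $\tilde\gamma$ under $T[y^{\pm1}]\to\Sigma[1/(yg)]$. The new basis has the required property.

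\medskip

Write $Y[u]$ for the affine space over $Y$ with coordinates $u$, and similarly for $U$ and $D$. Using $e$, glue $P$ to the trivial bundle on $U[u]$. The resulting bundle on $Y[u]$ is trivial on $D[u]$ by the Claim. By \ref{down}, it is the pullback of a projective $\Sigma'[u]$-module $P'$. As $e$ is normalized, the pullback of $P'/uP'$ to $Y$ is trivial. Taking global sections, we see that $P'/uP'$ is free.

Let $g'=x^{i+j}+y'^j\in\Sigma'$. It equals $x^jg$ in $\Sigma$ and $y'^jh$ in $\Sigma''$. Therefore
$$\Sigma'[1/(xg')]=\Sigma[1/(xg)],\qquad \Sigma'[1/(y'g')]=\Sigma''[1/(y'h)],$$
and $P'$ is free after each of these localizations. By induction $P'$ is free. Hence so is $P=P'\otimes_{\Sigma'}\Sigma$.
\end{proof}

\begin{para}
We now establish \ref{BQ}, by induction on $r(a)$. Write $R=R_a$. By \ref{E} (1), it suffices to treat the local rings $R_\fq$, and for these we use a second induction on the height of $\fq$. Let
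$$J=\{i\ ;\ a_i>0,\ t_i\in\fq\}.$$

If $J$ is empty, $R_\fq$ contains $\mathbb Q$ and \ref{lindel} applies.

Suppose that $J$ has one element, say $J=\{1\}$. Let $I=\{i\ne1\ ;\ a_i>0\}$. If $I$ is empty, put $\Lambda=V[t_1]/(t_1^{a_1}-\pi)$. Otherwise, write $\prod_{i\in I}t_i^{a_i}=w^c$, where the exponents of the monomial $w$ have greatest common divisor $1$, and put
$$\Lambda=V[t_1,w^{\pm1}]/(t_1^{a_1}w^c-\pi).$$
In both cases $\Lambda$ is regular of dimension $\le2$. Let $R^\circ=V[t_1,\dots,t_d]/(t_1^{a_1}\cdots t_d^{a_d}-\pi)$. The ring $R^\circ[t_i^{-1};\,i\in I]$ is obtained from $\Lambda$ by adjoining polynomial and Laurent variables, because $w$ is part of a basis of the group of Laurent monomials in the $t_i$ ($i\in I$). Since $R$ is the completion of the excellent ring $R^\circ$ at the origin, $\Lambda\to R_\fq$ is regular. So \ref{lindel} applies again.
\end{para}

\begin{para}
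It remains to treat the case where $J$ has at least two elements, say $1,2\in J$. Put $x=t_1$, $y=t_2$, and write $(a_1,a_2)=(c\alpha,c\beta)$ with $\alpha,\beta$ coprime. Let
$$S=V[[s,t_3,\dots,t_d]]/(s^ct_3^{a_3}\cdots t_d^{a_d}-\pi),\qquad\text{so that}\quad R=S[[x,y]]/(x^\alpha y^\beta-s).$$
The inverse image $\fp$ of $\fq$ in $S$ contains $s$. The ring $A=S_\fp$ has (E), by the induction on $r(a)$ and \ref{E} (2). It satisfies the assumptions of \ref{euclid}, with $T$ the localization of $V[[t_3,\dots,t_d]]$ at the inverse image of $\fp$.

Let $\Sigma=A[x,y]/(x^\alpha y^\beta-s)$ and $g=x+y$. The homomorphism $\Sigma\to R_\fq$ is flat, since it is obtained by completion and localization. We have
$$R/gR=S[x]/((-1)^\beta x^{\alpha+\beta}-s),$$
for the right hand side is finite and local over $S$, and hence complete. As $s\in\fp$, this ring has only one prime over $\fp$, namely $\fq/gR$. It follows that $\Sigma/g\Sigma\cong R_\fq/gR_\fq$.

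By the induction on the height, $R_\fq[1/g]$ has (E). By \ref{descent}, every projective $R_\fq[u]$-module comes from a pointed $\Sigma[u]$-module which is free after inverting $g$. Such a module is free by \ref{euclid}. The proof of \ref{BQ} is finished. \qed
\end{para}

\section{Unimodular rows.}\label{s4}

Let $S$ be a complete Noetherian local ring and let $h,s\in\fm_S$. Put
$$R=S[[t]]/(th-s),\qquad B=S[v]/(sv-h),$$
and let $B\to R[1/t]$ be the $S$-homomorphism sending $v$ to $t^{-1}$. If $h,s$ is a regular sequence, then $S[t]/(th-s)$ and $B$ are the charts of the blow-up along it. We also allow $h=s=0$.

\begin{prop}\label{rows}
Let $f=(f_1,\dots,f_n)$, $n\ge2$, be a unimodular row over $R[1/t]$. Then $f$ is equivalent under $GL_n(R[1/t])$ to the image of a unimodular row over $B$. In particular, the kernel of $f$ is the base change of a projective $B$-module.
\end{prop}

\begin{proof}
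After multiplying $f$ by a power of $t$, we have $f_i\in R$ and $fb=t^N$ for a column $b$ over $R$ and some $N\ge0$. For any row $f'$ over $R$,
$$f+t^{N+1}f'=f\cdot(1+t\,bf'),\qquad 1+t\,bf'\in GL_n(R).$$
So we are free to change $f$ modulo $t^{N+1}$, and such a change preserves the ideal of $R$ generated by the $f_i$. In particular, we may take $f_i\in S[t]$. Let $k=S/\fm_S$, and denote reduction to $k[t]$ by a bar.

{\bf Claim.} We can arrange that $f_1$ is monic of degree $m\ge\max_i\deg f_i$, and that the greatest common divisor of $\bar f_1$ and $\bar f_2$ is a power of $t$.

{\it Proof} of Claim. Adding $t^{N+1}$ to $f_2$ if necessary, we have $\bar f_2\ne0$. Write $\bar f_2=ct^j\bar q$, where $c\in k^\times$ and $q\in S[t]$ is monic with $\bar q(0)\neq0$. Since $t$ is invertible modulo $\bar q$, we can add a multiple of $t^{N+1}$ to $f_1$ to get $\bar f_1\equiv1\bmod\bar q$. Finally add $t^Mq$ to $f_1$, with $M$ large.

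\medskip

Let $\Sigma=S[t]/(th-s)$ and $Z=\Sigma/(f_1,\dots,f_n)$. Since $f_1$ is monic, $Z$ is finite over $S$. By the Claim, $t$ is nilpotent in $Z/\fm_SZ$. Hence $Z$ is $t$-adically complete, that is, $Z=R/(f_1,\dots,f_n)$. Thus $t^N=0$ in $Z$, and $f$ is unimodular over $\Sigma[1/t]=B[1/v]$.

Put $f_i^*=v^mf_i(v^{-1})\in S[v]$. The row $f^*$ is unimodular over $B[1/v]$, and $f_1^*\equiv1\bmod v$. So $f^*$ is unimodular over $B$. Its image over $R[1/t]$ is $t^{-m}f$.
\end{proof}

\section{Inverting a parameter.}\label{s5}

The theorem of the Introduction is deduced in \ref{end} from its complete form.

\begin{thm}\label{main}
If $a_1\le1$, every projective $R_a[1/t_1]$-module is free.
\end{thm}

\begin{para}
Write $R=R_a$ and $t=t_1$. A projective $R[1/t]$-module is the localization of a finitely generated $R$-module, which has a finite free resolution. So it is stably free. By cancelling free summands one at a time, we are reduced to proving
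\begin{equation}\tag{$*$}
\text{the kernel of any unimodular row of length $\ge2$ over $R[1/t]$ is free.}
\end{equation}

Suppose $a_1=0$. Then $R=S[[t]]$ with $S=R_{(a_2,\dots,a_d)}$. By \ref{rows} with $h=s=0$, the kernel comes from a projective $S[v]$-module, which is free by \ref{BQ}. This gives $(*)$.

For $a_1=1$, we use induction on $r(a)$.
\end{para}

\begin{para}
Suppose $a_1=1$ and $r(a)=1$. Then $R=V[[t_2,\dots,t_d]]$ and $t=\pi$. This case is known, and we recall the argument.

Let $P$ be a projective $R[1/\pi]$-module. Since $P$ is generically free, $P[1/g]$ is free for some $g\in R\smallsetminus\pi R$. There is nothing to prove if $g$ is a unit. Otherwise, after a change of variables, Weierstrass preparation allows us to take for $g$ a distinguished polynomial in $t_d$. Let $A=V[[t_2,\dots,t_{d-1}]][1/\pi]$. The homomorphism $A[t_d]\to R[1/\pi]$ is flat and is an isomorphism modulo $g$. By \ref{patch} (1), $P$ comes from a projective $A[t_d]$-module which is free after inverting $g$. It is free by \ref{E} (4).
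\end{para}

\begin{para}
Suppose $a_1=1$ and $r(a)\ge2$. Renumber so that $c:=a_2>0$, and write $y=t_2$. Put
$$S_0=V[[s,t_3,\dots,t_d]]/(s\,t_3^{a_3}\cdots t_d^{a_d}-\pi),\qquad S=S_0[[y]].$$
Then $S=R_{(1,0,a_3,\dots,a_d)}$, with first parameter $s$, and $R=S[[t]]/(ty^c-s)$. By \ref{rows}, the kernel in $(*)$ has the form $P\otimes_BR[1/t]$, where $P$ is a projective module over
$$B=S[v]/(sv-y^c).$$
Since $B[1/s]=S[1/s]$, the induction hypothesis shows that $P[1/s]$ is free.

Let $B_0=S_0[y,v]/(sv-y^c)$. The homomorphism $B_0\to B$ is flat, being a base change of $S_0[y]\to S_0[[y]]$. Moreover
$$B_0/sB_0=(S_0/sS_0)[y,v]/(y^c)=B/sB.$$
By \ref{patch} (1), $P\cong P_0\otimes_{B_0}B$ for a projective $B_0$-module $P_0$.

Let $\lambda$ be a variable, and consider the $S_0$-homomorphism
$$B_0\to R[1/t][\lambda]\ ;\qquad y\mapsto\lambda y,\quad v\mapsto\lambda^ct^{-1}.$$
Let $Q$ be the base change of $P_0$ by it. The ring $R[1/t]$ has (E) by \ref{BQ} and \ref{E} (2). Hence the specializations of $Q$ at $\lambda=1$ and at $\lambda=0$ are isomorphic. The first is $P\otimes_BR[1/t]$. The second is free, because for $\lambda=0$ the homomorphism factors through the local ring $S_0$. This proves $(*)$, and with it \ref{main}. \qed
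\end{para}

\begin{para}\label{end}
{\it Proof of the theorem of the Introduction}. Let $k$ and $\kappa$ be the residue fields of $O$ and $R$. Take a Cohen ring $C$ of $\kappa$ and a homomorphism $C\to\hat R$ inducing the identity of $\kappa$. As $k$ is perfect, $C$, $\hat O$ and $\hat R$ are algebras over the Witt ring $W(k)$ in a compatible way. Put $V=C\otimes_{W(k)}\hat O$. This is an Eisenstein extension of $C$. So it is a complete discrete valuation ring with prime element $\varpi$ and residue field $\kappa$, and it maps to $\hat R$.

Write $\varepsilon=\varepsilon_0\varepsilon_1$ with $\varepsilon_0\in V^\times$ and $\varepsilon_1\in1+\fm\hat R$, and put $\pi=\varpi/\varepsilon_0$. Choose $i$ with $a_i$ prime to $p$. By Hensel's lemma, $\varepsilon_1=\eta^{a_i}$ for a unit $\eta$ of $\hat R$. Replace $t_i$ by $\eta t_i$; this does not change $\hat R[1/t_1]$. We obtain a surjection $R_a\to\hat R$ of regular local rings of the same dimension, which is therefore an isomorphism.

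Let $P$ be a projective $R[1/t_1]$-module. By \ref{main}, $P\otimes_R\hat R$ is free. Since $R$ is excellent, $R\to\hat R$ is regular. By \ref{PG} (1), it factors through a smooth $R$-algebra $A$ such that $P\otimes_RA$ is free over $A[1/t_1]$. Since $R$ is henselian, the point $A\to\hat R\to\kappa$ lifts to an $R$-homomorphism $A\to R$. Base change by this homomorphism shows that $P$ is free. \qed
\end{para}

\end{document}
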